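\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cro}{\mathrm{cr}}
\title{The Price of Precision: Tight Space Bounds for\\ $\ell_2$ Sampling in Insertion-Only Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\ell_2$ sampling with error $\delta$ in one pass over an insertion-only stream. Lin, Nguyen, Swartworth, and Woodruff gave samplers using $\tO(\log n\log(1/\delta))$ bits for $p<2$, but needed $\tO(\log^2 n\log(1/\delta))$ bits for $p=2$. We give an $\ell_2$ sampler using $\tO(\delta^{-1}\log n)$ bits for every $\delta\ge 1/\log n$. For constant $\delta$ this removes the extra logarithm.

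We also prove that every such sampler needs $\Omega(\log n\cdot\min\{1/\delta,\log n\})$ bits, even with a random oracle. Our algorithm is therefore optimal in both $n$ and $\delta$ up to $\poly(\log\log n)$ factors, and perfect $\ell_2$ sampling needs $\Omega(\log^2 n)$ bits even without deletions.
\end{abstract}

\section{Introduction}
In the \emph{streaming} model, an algorithm with little memory reads a sequence of updates to a frequency vector $f\in\mathbb{Z}^n$. The stream is \emph{insertion-only} if each update increments a coordinate, and \emph{turnstile} if decrements are allowed too. An \emph{$\ell_p$ sampler} must return index $j$ with probability about $|f_j|^p/\|f\|_p^p$. Samplers serve as subroutines for estimating moments and for finding heavy hitters and duplicates~\cite{MW10,AKO11,JST11}. We consider $p=2$ and write $\pi_j=f_j^2/\|f\|_2^2$.

\begin{definition}\label{def:sampler}
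A \emph{$\delta$-sampler} outputs \texttt{FAIL} with probability at most $1/2$ on every nonempty stream. Conditioned on not failing, it outputs each $j$ with probability at least $(1-\delta)\pi_j-n^{-2}$.
\end{definition}

This covers samplers with relative error $\delta$, and \emph{perfect} samplers, for which $\delta=0$. It also covers the guarantee in~\cite{LNSW25}, that the output has the right distribution on an event of probability $1-\delta$.

\paragraph{$\ell_2$ Sampling.}
For turnstile streams, Jayaram and Woodruff~\cite{JW21} gave perfect samplers with $\tO(\log^2 n)$ bits for $p<2$ and $O(\log^3 n)$ bits for $p=2$. Lin, Nguyen, Swartworth, and Woodruff~\cite{LNSW25} asked whether $\tO(\log n)$ bits suffice without deletions. Their main theorem gives $\tO(\log n\log(1/\delta))$ bits for $p<2$ and $\tO(\log^2 n\log(1/\delta))$ bits for $p=2$. To our knowledge this remains the best bound for $p=2$, and no lower bound was known beyond the $\Omega(\log n)$ bits needed to name an index. Two questions remain.
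\begin{quote}\em
Question 1: Can $\ell_2$ sampling be done with $\tO(\log n)$ bits in an insertion-only stream?

Question 2: How must the space depend on the error $\delta$?
\end{quote}

\subsection{Our Contributions}
Throughout, $\tO(\cdot)$ hides only $\poly(\log\log n)$ factors.

\paragraph{Upper Bound.} The answer to Question 1 is yes.

\begin{theorem}[$\ell_2$ sampler]\label{thm:upper}
Let $1/\log n\le\delta<1$. There is a one-pass algorithm for insertion-only streams of length $\poly(n)$ that uses $\tO(\delta^{-1}\log n)$ bits and outputs an index $i$ with
\[\Pr[i=j]\ge(1-\delta)\,\frac{f_j^2}{\|f\|_2^2}\qquad\text{for every }j\in[n].\]
It uses no random oracle.
\end{theorem}

Equivalently, the output can be coupled with an exact $\ell_2$ sample so that, with probability $1-\delta$ and independently of that sample, the two agree.

\paragraph{Lower Bound.} One might hope to replace $1/\delta$ by $\log(1/\delta)$, as for $p<2$. This is impossible.

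\begin{theorem}[Lower bound for $\ell_2$ sampling]\label{thm:lower}
There is a constant $\delta_0>0$ such that, for $0\le\delta\le\delta_0$, every one-pass $\delta$-sampler for insertion-only streams of length $O(n)$ uses
\[\Omega\big(\log n\cdot\min\{1/\delta,\ \log n\}\big)\]
bits. This holds even if the algorithm has a free random oracle.
\end{theorem}

The two theorems match for $1/\log n\le\delta\le\delta_0$. For smaller $\delta\ge1/\poly(\log n)$, Theorem~\ref{thm:lower} matches the bound of~\cite{LNSW25}. Table~\ref{tab} gives a summary.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Error} & \textbf{Prior Work}~\cite{LNSW25} & \textbf{Our Work} & \textbf{Our Lower Bound}\\\hline
constant $\delta$ & $\tO(\log^2 n)$ & $\tO(\log n)$ & $\Omega(\log n)$\\
$1/\log n\le\delta\le\delta_0$ & $\tO(\log^2 n)$ & $\tO(\delta^{-1}\log n)$ & $\Omega(\delta^{-1}\log n)$\\
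$\delta<1/\log n$ & $\tO(\log^2 n\log(1/\delta))$ & -- & $\Omega(\log^2 n)$\\\hline
\end{tabular}
\caption{Bits of space for $\ell_2$ sampling in insertion-only streams.}\label{tab}
\end{table}

\paragraph{What Remains Open.}
We do not remove the $\poly(\log\log n)$ factors. Below $\delta=1/\poly(\log n)$ a gap of up to $\log(1/\delta)$ remains, so perfect sampling lies between $\Omega(\log^2 n)$ and $O(\log^3 n)$ bits. We optimize space only, and our update time is polynomial.

\subsection{Our Techniques}
\paragraph{Upper Bound.}
After the usual random scaling, the item to be sampled holds only a $1/\log n$ share of the second moment. Finding it with a heavy-hitter structure takes $\log n$ counters of $\log n$ bits each. We instead sample occurrences and follow each sampled item for as long as it keeps recurring. On average only $\tO(\log n)$ items need to be followed at once. The difficulty is to spend just $\poly(\log\log n)$ bits on each, in a stream of arbitrary order.

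We first pad the stream with blanks so that most intervals have second moment at most their length. We then give each item a random \emph{appointment} in each block of time, and sample it only near its appointment. The age of a sample now reveals most of its identity, and a short hash supplies the rest. The short hash also removes so much noise that all samples can take turns on a few full-length counters. Finally, we group the samples by their speed of growth and let them compete only within a group. A covering argument shows that the heavy item rarely loses.

\paragraph{Lower Bound.}
Suppose that an item appears $k$ extra times in a random stream, and that we then append $k/\delta$ copies each of many items, including this one. The sampler must favor it by a factor $1+\Omega(\delta)$. We show that an algorithm storing $o(1/\delta)$ bits about the relevant time scale can achieve this only through a response that is \emph{linear} in the extra copies. A linear response is a correlation with the frequencies of the original random stream. Different values of $k$ demand correlations of different sizes, and their costs add up. Each correlation must also be carried across every coarser time scale. Hence either many scales cost $\Omega(1/\delta)$ bits, or many scales cost $\Omega(\log n)$ bits.

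\subsection{Related Work}
Approximate $\ell_p$ samplers were introduced in~\cite{MW10} and improved in~\cite{AKO11,JST11}. We use the precision-sampling scaling of the last two papers. Pettie and Wang~\cite{PW25} gave exact $O(\log n)$-bit samplers for $p\le1$ in insertion-only streams with a random oracle. Woodruff and Zhou~\cite{WZ26} recently gave a perfect turnstile $\ell_2$ sampler with fast updates and $\tO(\log^3 n)$ bits, and report a matching lower bound in that model.

Following sampled items is the sample-and-hold method of Estan and Varghese~\cite{EV03}. Shortening the identifiers of candidates appears in~\cite{BKSV14,BDW16}. Testing an item only in a time window selected by its hash appears in algorithms for random-order heavy hitters~\cite{BGW20} and for the needle problem~\cite{BGLWWZ24}, both of which rely on randomness in the stream. See also~\cite{VY25} for partially random orders.

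Our lower bound uses the direct sum over time scales of Braverman and Zamir~\cite{BZ25}, as well as their idea of querying a planted item at the end of the stream. This builds on the coin problem bound of~\cite{BGW20} and was extended to small failure probabilities in~\cite{SWZ26}. Our linearization lemma plays the role that the Hellinger inequality of Jayram~\cite{Jay09} plays in~\cite{BZ25}.

\subsection{Road Map}
Section~\ref{sec:prelim} lists the tools we use. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower}, which is independent of it, proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Streaming Model.}
We assume that $n$ is large and that a polynomial bound on the stream length is known. Fresh random bits are free, but stored seeds count towards the space. We write $a_+=\max\{a,0\}$.

\paragraph{Signed Counters.}
A \emph{signed counter} is $Z=\sum_y\sigma(y)f_y$ with $4$-wise independent signs $\sigma(y)$~\cite{AMS99}. It satisfies $\E Z^2=\|f\|_2^2$ and $\Pr[|Z|\ge\|f\|_2/2]\ge3/16$. With probability $1-\eta$, a family of $O(\log(1/\eta))$ such counters estimates $\|f\|_2^2$ within a factor of two. With the same probability, the median of their values $\sigma(y)Z$ estimates a given $f_y$ within $2(\sum_{y'\ne y}f_{y'}^2)^{1/2}$.

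\paragraph{Heavy Hitters.}
An item $y$ is \emph{$\varepsilon$-heavy} if $f_y\ge\varepsilon\|f\|_2$. We use BPTree with $\varepsilon=0.9$.
\begin{lemma}[BPTree~\cite{BCINWW17}]\label{lem:bp}
There is a one-pass insertion-only algorithm using $O(\log n\log(1/\eta))$ bits that, with probability $1-\eta$, returns a set of $0.45$-heavy items containing every $0.9$-heavy item.
\end{lemma}
If an item is $0.9$-heavy then no other item is $0.45$-heavy, so that item is returned alone.

\paragraph{Standard Facts.}
\begin{fact}\label{fact:cover}
A finite family of intervals has a subfamily with the same union that covers each point at most twice.
\end{fact}
\begin{fact}[Le Cam~\cite{LC60}]\label{fact:lecam}
A sum of independent Bernoulli variables with means $p_i$ is within total variation distance $\sum_ip_i^2+|\mu-\sum_ip_i|$ of $\mathrm{Poisson}(\mu)$.
\end{fact}
\begin{fact}[Davis~\cite{Dav70}]\label{fact:davis}
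Martingale differences $d_j$ satisfy $\E|\sum_jd_j|=O(\E(\sum_jd_j^2)^{1/2})$.
\end{fact}

\section{$\ell_2$ Sampling in $\tO(\delta^{-1}\log n)$ Bits}\label{sec:upper}
Let $L=\Theta(\log n)$ be a power of two that exceeds both $1/\delta$ and the number of dyadic scales in every stream we construct. Let $\lambda$ be a sufficiently large constant multiple of $\log_2 L$, chosen to be an integer, and put
\[a(\rho)=\Pr[\mathrm{Poisson}(\lambda\rho)\ge\lambda].\]

\subsection{Reduction to One Heavy Item}
\begin{proposition}\label{prop:core}
There is an algorithm using $\tO(\log n)$ bits that reads an insertion-only stream of length $\poly(n)$ with frequency vector $z$, is then told a power of two $T\in[n,\poly(n)]$, and outputs an item or $\bot$. It never outputs an item $y$ with $z_y<T/8$. If $\|z\|_2\le2LT$, $z_x\ge T/8$, and $z_y\le T/10^4$ for all $y\ne x$, then it outputs $x$ with probability
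\[a(z_x/T)\pm O\Big(\frac1L+\frac{\|z\|_2^2}{T^2L\log L}\Big).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to obtain error $O(\delta)$ when $\delta$ is below a small constant. Using separate signed counters, we choose at the end of the stream a power of two $T$ that, with probability $1-\delta$, satisfies $1\le\delta T^2/(n^2\|f\|_2^2)\le16$. Fix such a $T$ and put $q_y=(nf_y/T)^2$, so that $\delta/16\le\sum_yq_y\le\delta$.

One \emph{trial} draws pairwise independent $u_y$, uniform on $\{1/G,2/G,\dots,1\}$ for a large power of two $G=\poly(n)$. It repeats each occurrence of $y$ exactly $\lceil n/\sqrt{u_y}\rceil$ times and runs Proposition~\ref{prop:core} on the resulting vector $z$. We have $\Pr[z_y\ge\rho T]=O(q_y/\rho^2)$ for all $\rho>0$, and
\begin{equation}\label{eq:tail}
\Pr[z_y\ge\rho T]=(1\pm O(1/n))\,q_y/\rho^2\qquad\text{for }1/8\le\rho\le L.
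\end{equation}

Fix $x$ and condition on a value of $u_x$ with $T/8\le z_x\le LT$. By pairwise independence, some other item exceeds $T/10^4$ with probability $O(\delta)$. Since $\E[1/u_y]=O(L)$, we also have $\E\sum_{y\ne x}z_y^2=O(\delta LT^2)$. The hypotheses of Proposition~\ref{prop:core} therefore fail with probability $O(\delta)$, and the trial outputs $x$ with probability
\[a(z_x/T)\pm O\big(\delta+z_x^2/(T^2L\log L)\big).\]
Now average over $u_x$. The range $z_x<T/8$ contributes nothing, and $z_x>LT$ has probability $O(q_x/L^2)$. The remaining range has probability $O(q_x)$ and contributes $O(q_x\log L)$ to the mean of $z_x^2/T^2$.

Let $\mu$ be the probability measure with distribution function $a(\rho)\one[\rho\ge1/8]$. By~\eqref{eq:tail}, the trial outputs $x$ with probability
\[\int\Pr[z_x\ge\rho T]\,d\mu(\rho)\pm O(\delta q_x)=(1\pm O(\delta))Aq_x,\qquad A=\int\rho^{-2}\,d\mu(\rho).\]
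Here $A$ does not depend on $x$, and $A\ge a(2)/4\ge1/8$.

So a trial outputs some item with probability $\Omega(\delta)$, and given this it outputs $x$ with probability $(1\pm O(\delta))\pi_x$. We run $O(\delta^{-1}\log(1/\delta))$ independent trials. We return the output of the first trial that has one, or an arbitrary index if none does.
\end{proof}

The rest of the section proves Proposition~\ref{prop:core}. For a given $T$, set
\[M=L^7T^2,\quad \Delta=\frac{T^2}{L^{24}},\quad P=\frac M\Delta=L^{31},\quad \theta=\frac{T}{L^8},\quad v=\frac\theta\Delta,\quad v_+=L^4v,\quad v_-=\frac{v_+}P.\]
Note that $\sqrt\Delta=\theta/L^4$ and $v_+\Delta=v_-M=T/L^4$. Also set $\gamma=1/(LP)$, $N=\lceil L\log^4L\rceil$, and $\eta=L^{-c}$ for a large constant $c$. Exponents hidden in the notation $L^{O(1)}$ do not depend on $c$, so $\eta L^{O(1)}$ is negligible.

\subsection{Padding the Stream}
We insert blank symbols into the stream, and \emph{time} means position in the padded stream. For a set $I$ of times, let $z_y(I)$ be the number of occurrences of $y$ in $I$, and let $F(I)=\sum_yz_y(I)^2$. An interval $I$ is \emph{crowded} if $F(I)>|I|$. Let $z_y^\cro$ count the occurrences of $y$ that lie in a crowded interval.

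\begin{lemma}\label{lem:pad}
Blanks can be inserted online, using $O(L\log L)$ bits and no knowledge of $T$, so that the padded stream has expected length $O(L^3\log L)\|z\|_2^2$ and each fixed update lies in a crowded interval with probability at most $\eta^2$.
\end{lemma}
\begin{proof}
Keep $O(\log L)$ independent signed counters. For each counter $Z$ and each power of two $r$ up to the stream length, keep a reference value, initially $0$. When an update brings $Z$ to distance $r$ from the reference, reset the reference to $Z$ and write $2^{10}r^2$ blanks. The reference is always a multiple of $r$ within distance less than $r$ of $Z$, so it takes one bit to store.

Let $Z(A)$ be the change in $Z$ over a run $A$ of consecutive updates. For fixed $r$, the runs between resets are disjoint and have $|Z(A)|=r$. Each splits into at most $2L$ dyadic runs. By Cauchy--Schwarz, $Z$ generates $O(L^2)\sum_{A\text{ dyadic}}Z(A)^2$ blanks in total, and this has mean $O(L^3)\|z\|_2^2$.

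Fix an update $t$. For each $k\ge0$, consider the shortest run ending just before $t$, and the shortest run starting at $t$, whose frequency vectors have norm at least $2^k$. With probability $1-\eta^2$, on each of these $O(L)$ runs some counter changes by at least $2^{k-1}$. Such a change forces a reset with $r=\max\{1,2^{k-2}\}$, so the run generates at least $64\cdot4^k$ blanks.

Let $I$ be an interval containing $t$ and some other update. Split its updates into those before $t$, those from $t$ onward except the last, and the last. The blanks generated by the first two groups lie in $I$. If the larger of their two norms is in $[2^k,2^{k+1})$, then $F(I)\le36\cdot4^k\le|I|$. An interval with a single update is never crowded.
\end{proof}

By Markov's inequality, with probability $1-1/L$ the padded stream has length at most $M/2$ and
\begin{equation}\label{eq:nice}
\sum_yz_yz_y^\cro\le\eta T^2 .
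\end{equation}
We fix such a padding and extend it with blanks to length $M$. Then $z_x^\cro\le8\eta T$. Also, every crowded interval has $|I|<F(I)\le\eta T^2$.

A \emph{node} is a dyadic subinterval of $(0,M]$ of length at most $\Delta$. The $P$ nodes of length $\Delta$ are \emph{blocks}. An \emph{internal} node $J$ is one with $|J|\ge2$, and its halves are $J_1$ and $J_2$. No block is crowded, so each item occurs at most $\sqrt\Delta\le\theta$ times per block.

\subsection{Sharing a Counter}
The next lemma lets many measurements, which we call \emph{meters}, share a few signed counters. For a node $W$ put $\beta_W=\gamma v_-|W|$.

\begin{lemma}\label{lem:meter}
There is a structure with $O(L\log L)$ shared bits and up to $L^2$ slots of $O(\log^2L)$ bits each, with the following behavior. At the start of a node $W$, a free slot can be assigned $W$ and a set $A$ of items whose membership can be tested. At the end of $W$ the slot returns a \emph{reading}, which depends only on the slot, $W$, $A$, the stream, and the structure's own randomness.

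Let $\mu=\max_{y\in A}z_y(W)$ and $\bar\mu=\min\{\mu,2Pv_+|W|\}$. If $\sum_{y\in A}z_y(W)^2-\mu^2\le\beta_W^2$, then the reading is within $(\bar\mu+v_-|W|)/20$ of $\bar\mu$, except with probability $L^{-c'}$. Here $c'$ is any desired constant.
\end{lemma}
\begin{proof}
Write $\beta=\beta_W$ and $C=2Pv_+|W|=2L^{94}\beta$. If $\beta\le1$, the slot counts the updates in $A$ exactly, up to $C$, which has error at most $\beta$. So assume $\beta>1$. We describe one repetition, which is accurate with probability $1-o(1)$. The reading is the median of $O(\log L)$ independent repetitions.

Each internal node independently receives each color in $[L^2]$ with probability $L^{-5}$, and otherwise no color. A colored node is \emph{active} if it has no colored proper ancestor. Active nodes are disjoint and can be generated online. Suppose that an active node $J$ has color $i$ and that slot $i$ holds $(W,A)$ with $J\subseteq W$. We then use the shared counters to compute $Z(J_1)$ and $Z(J_2)$, where $Z(I)=\sum_{y\in A}\sigma(y)z_y(I)$, and add the integer
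\[D(J)=\lfloor|Z(J)|/\beta\rfloor-\lfloor|Z(J_1)|/\beta\rfloor-\lfloor|Z(J_2)|/\beta\rfloor\]
to an accumulator in the slot. Let $Y$ be $L^5\beta$ times the final sum. The repetition returns $\min\{Y,C\}$, except that it returns $C$ if the values $|D(J)|$ that it added ever total more than $L^{100}$.

Summed over all internal $J\subseteq W$, the $D(J)$ telescope to $\lfloor|Z(W)|/\beta\rfloor$. Let $y^*$ attain $\mu$. Write $Z(I)=\sigma(y^*)z_{y^*}(I)+\xi(I)$ and $\zeta(J)=(|\xi(J_1)|+|\xi(J_2)|)/\beta$. Then $|D(J)|\le2+2\zeta(J)$, and $D(J)=0$ if $z_{y^*}(J)<\beta/2$ and $\zeta(J)<1/2$. Hence
\[|D(J)|\le D(J)^2\le9\cdot\one[z_{y^*}(J)\ge\beta/2]+36\zeta(J)^2 .\]
At each scale, the values $\E\,\xi(I)^2$ sum to at most $\beta^2$. So $Q=\sum_JD(J)^2$ has mean $O(L(\mu/\beta+1))$.

Fix the signs, and let $Y_0$ be defined like $Y$ but over all nodes $J\subseteq W$ of color $i$, active or not. It has mean $\beta\lfloor|Z(W)|/\beta\rfloor$ and variance at most $L^5\beta^2Q$. A node has a colored proper ancestor with probability at most $L^{-2}$, so $\E|Y-Y_0|\le\beta Q/L^2$. Averaging over the signs and using $\E|\xi(W)|\le\beta$ gives
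\[\E|Y-\mu|=O\Big(\beta+\sqrt{L^6\beta(\mu+\beta)}+(\mu+\beta)/L\Big)=o(\mu+v_-|W|).\]
If $\mu\le2C$, then $\E Q=O(L^{95})$, so the limit $L^{100}$ is exceeded with probability $o(1)$. If $\mu>2C$, then exceeding the limit and having an accurate $Y$ both give the correct answer $C$.
\end{proof}

\subsection{The Algorithm}
Each block has its own independent $4$-wise independent hash function, which gives every item a uniform \emph{appointment} time in that block. A pairwise independent function $g:[n]\to[K]$ assigns items to \emph{buckets}, where $K$ is a sufficiently large constant power of $L$.

\paragraph{Credits.}
For an internal node $J$, put $\theta_J=v|J|$ and
\[\kappa_J(a,b)=(a-\theta_J/2)_++(b-\theta_J/2)_+-(a+b-\theta_J)_+ .\]
For $a,b\ge0$ this lies in $[0,\theta_J/2]$, is at most $a+b$, and vanishes unless $\max\{a,b\}>\theta_J/2$. It is $1$-Lipschitz in each argument. The \emph{credit} of $y$ at $J$ is $\kappa_y(J)=\kappa_J(z_y(J_1),z_y(J_2))$, and leaves have credit $0$. For any node $I$ the credits telescope:
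\begin{equation}\label{eq:tele}
\sum_{J\subseteq I}\kappa_y(J)=(1-v)z_y(I)-(z_y(I)-v|I|)_+ .
\end{equation}
For a block this equals $(1-v)z_y(I)$. Splitting any set $U$ of times into maximal nodes gives
\begin{equation}\label{eq:carleson}
\sum_{J\subseteq U}\kappa_y(J)\le\min\{z_y(U),\,v|U|\}.
\end{equation}

\paragraph{Announcements.}
Mark each internal node inside $(\Delta,M/2]$ independently with probability $L^{-4}$. A marked node with no marked proper ancestor is \emph{probed}. Probed nodes are disjoint.

During a probed node $J$, we consider only the items with an appointment in $J$. On these we run a fresh BPTree, and $O(\log L)$ fresh signed counters for each half. If BPTree returns exactly one item $y$, and $y$ has an appointment in $J$, then $y$ is the \emph{candidate}. We compute nonnegative estimates $\hat z_1,\hat z_2$ of $z_y(J_1),z_y(J_2)$, draw $\chi_J$ uniformly from $(0,1)$, and \emph{announce} $y$ if
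\[\chi_J\le\frac{\lambda L^4\Delta}{|J|\,T}\,\kappa_J(\hat z_1,\hat z_2).\]
The right side is at most $\lambda L^4\theta/T<1$.

\paragraph{Entries.}
An announcement of $y$ at $J$ creates an \emph{entry} at the end of $J$. The entry stores the bucket $g(y)$, a \emph{score} $s=\hat z_1+\hat z_2$, a length $\ell=|J|$, and an integer $j=0$. It does not store $y$. The entry undergoes the following \emph{checkpoint} at its creation and at the end of each of its windows. Let $t$ be the current time.
\begin{enumerate}
\item If a window has just ended, add its reading to $s$. Round $s$ down to a multiple of $v_-\ell/100$, and increment $j$.
\item If $\ell<\Delta$ and $2\ell$ divides $t$, replace $(\ell,j)$ by $(2\ell,\lceil j/2\rceil)$. The \emph{span} of the entry is $I=(t-j\ell,t]$.
\item Delete the entry unless $v_-\le s/|I|\le v_+$. If it \emph{passes} this test, move it to \emph{pool} $\nu$, where $\nu\in\{v_-,2v_-,4v_-,\dots,v_+\}$ satisfies $\nu\le s/|I|<2\nu$. If that pool now has more than $N$ entries, \emph{evict} one of least score.
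\item If the entry is still alive and $t<M$, open a meter on the \emph{window} $W=(t,t+\ell]$ for its \emph{cell}: the items of its bucket that have an appointment in $I$.
\end{enumerate}
The \emph{life} $I^\circ$ of an entry is the interval from the start of $J$ to the checkpoint. The span is the smallest union of length-$\ell$ nodes containing the life. Hence $I^\circ\subseteq I$ and $\ell\le|I|\le3|I^\circ|$. Each length below $\Delta$ is used for at most two windows, so $j\le3$ when $\ell<\Delta$. When $\ell=\Delta$ the span contains a block, so the cell is the whole bucket. The hash functions of the last three blocks therefore suffice to test membership in a cell.

\paragraph{Output.}
The first time an entry passes a checkpoint with score at least $T/100$, we start a fresh BPTree on its bucket. When that entry passes a checkpoint with score at least $6T/100$, we query the BPTree. If it returns a single item $y$, we count the later occurrences of $y$ exactly. At time $M$ we output $y$ if this count is at least $T/8$ and at least $\lambda$ entries with bucket $g(y)$ are alive. In every other case we output $\bot$. An item with $z_y<T/8$ is thus never output.

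\paragraph{Space.}
There are $O(\log L)$ pools, so there are $O(L\log^5L)<L^2$ entries at any time. An entry and its slot take $O(\log^2L)$ bits, and everything else takes $O(L\log L)$ bits. Since $T$ is unknown, we run one instance for each power of two $T\ge n$ on the same padded stream. An instance does work only during its own interval $(\Delta,M]$, and $M/\Delta=L^{31}$. So only $O(\log L)$ instances are running at once. When $T$ is revealed, we feed blanks to its instance until time $M$, and output $\bot$ if that time has passed. The total space is $\tO(\log n)$.

\subsection{Analysis of the Announcements}
Let $O_{y,J}$ be the sum of $z_{y'}(J)^2$ over the items $y'\ne y$ with an appointment in $J$. The sketches at $J$ \emph{succeed} if BPTree meets its guarantee and both estimates for the candidate $y$, if there is one, are within $2\sqrt{O_{y,J}}$ of the truth. We size them so that this has probability at least $1-\eta/4$ for any appointments.

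Let $E_{y,J}$ be the event that $y$ has an appointment in $J$, that $J$ is probed, and that $\chi_J\le\lambda L^4\Delta\kappa_y(J)/(|J|T)$. For $J\subseteq(\Delta,M/2]$,
\begin{equation}\label{eq:ideal}
(1-L^{-3})\,\lambda\kappa_y(J)/T\le\Pr[E_{y,J}]\le\lambda\kappa_y(J)/T .
\end{equation}
Put $\varepsilon_y(J)=48(\lambda/T)\,z_y(J)\,(L^{-4}+\one[J\text{ is crowded}])$.

\begin{lemma}\label{lem:ann}
\begin{enumerate}
\item[(a)] If $y$ is announced at $J$ and the sketches succeed, the initial score is at most $10z_y(J)$.
\item[(b)] The probability that the sketches at $J$ succeed and exactly one of the events ``$y$ is announced at $J$'' and $E_{y,J}$ occurs is at most $\varepsilon_y(J)$.
\item[(c)] Conditioned on $E_{x,J'}$ for some $J'\ne J$, the probability that $y$ is announced at $J$ with successful sketches is at most $\lambda\kappa_y(J)/T+\varepsilon_y(J)$.
\end{enumerate}
\end{lemma}
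\begin{proof}
Suppose that $y$ has an appointment in $J$ and the sketches succeed, and write $O=O_{y,J}$. If $y$ is the candidate, then $z_y(J)\ge0.45\sqrt O$. So each estimate is at most $6z_y(J)$ and their sum is at most $10z_y(J)$. This gives (a).

Let $\hat\kappa=\kappa_J(\hat z_1,\hat z_2)$ if $y$ is the candidate, and $\hat\kappa=0$ otherwise. Then $|\hat\kappa-\kappa_y(J)|\le4\sqrt O$. For a candidate this is the Lipschitz property. Otherwise $y$ is not $0.9$-heavy, and $\kappa_y(J)\le z_y(J)\le3\sqrt O$. Moreover, both credits lie in $[0,\theta_J/2]$ and vanish unless $z_y(J)\ge\theta_J/12$. If $J$ is not crowded, then given the appointment of $y$,
\begin{equation}\label{eq:noise}
\E\sqrt O\le\sqrt{F(J)|J|/\Delta}\le|J|/\sqrt\Delta=\theta_J/L^4 .
\end{equation}
The node $J$ is marked and contains the appointment of $y$ with probability at most $|J|/(L^4\Delta)$. Averaging over $\chi_J$ proves (b).

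For (c), if $J$ and $J'$ are nested then $J$ is not probed. If they are disjoint, the conditioning does not affect the mark, sketches, or coin of $J$. It places the appointment of $x$ in the block of $J'$ outside $J$, and leaves the other appointments $3$-wise independent. So the same calculation applies.
\end{proof}

\subsection{Analysis of the Entries}
For a node $V$, let $V^*$ be the set of times in $(0,M]$ within distance $16P|V|$ of $V$. Thus $|V^*|\le33P|V|$, and each time lies in $O(PL)$ of the sets $V^*$. The set $W^*$ contains the span of any entry that opens window $W$. For a block, $V^*=(0,M]$. We call $V$ \emph{good} if all of the following hold, and \emph{bad} otherwise.
\begin{enumerate}
\item[(G1)] $V^*$ is not crowded.
\item[(G2)] In each bucket, consider the items with an appointment in $V^*$. After removing one with largest $z_y(V^*)$, the rest satisfy $\sum_yz_y(V^*)^2\le\beta_V^2$.
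\item[(G3)] For every slot and every possible cell, the reading on $V$ is accurate as in Lemma~\ref{lem:meter}.
\item[(G4)] The sketches at $V$ would succeed if $V$ were probed.
\end{enumerate}

\begin{lemma}\label{lem:good}
If $V^*$ is not crowded, then $V$ is bad with probability at most $\eta$. This remains true after conditioning on the marks, the coins $\chi_J$, and one appointment for each of at most two items.
\end{lemma}
\begin{proof}
Write $\beta=\beta_V$. Let $\tilde z_y=\min\{z_y(V^*)^2,\beta^2\}$ if $y$ has an appointment in $V^*$, and $\tilde z_y=0$ otherwise. Let $R=\sum\tilde z_y\tilde z_{y'}$, summed over ordered pairs $y\ne y'$ in a common bucket. By $4$-wise independence,
\[\E R\le\frac1K\Big(2\beta^2+\frac{|V^*|}{\Delta}F(V^*)\Big)^2\le\frac{L^{O(1)}\beta^4}K .\]
So $R<\beta^4$ with probability $1-\eta/4$ when $K$ is large enough. In a given bucket, let $\tau$ be the sum of $\tilde z_y$ over all items but the largest. Then $\tau^2\le R$. If $R<\beta^4$, then $\tau<\beta^2$, so none of these terms was truncated and (G2) holds.

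Given (G2), every cell meets the hypothesis of Lemma~\ref{lem:meter}. There are at most $3K$ possible cells and $L^2$ slots, so (G3) fails with probability at most $\eta/4$ for large $c'$. Finally, (G4) fails with probability at most $\eta/4$.
\end{proof}

Over a good window $W$, the score grows by at most $1.1\mu+0.1v_-|W|$, where $\mu$ is the largest count in the cell. Suppose in addition that an item $y$ in the entry's bucket has an appointment in the span $I$ and satisfies $z_y(I)>\gamma v_-|I|$. Then $y$ is the item removed in (G2), so $z_y(W)\le\mu\le z_y(W)+\beta_W$. The change in score, including rounding, therefore satisfies
\begin{equation}\label{eq:step}
0.9z_y(W)-0.1v_-|W|\ \le\ \text{change}\ \le\ 1.1z_y(W)+0.1v_-|W|,
\end{equation}
where the lower bound assumes $z_y(W)\le Pv_+|W|$.

Which entries are alive depends on evictions in a complicated way. We therefore bound scores using \emph{witnesses}, whose occurrence does not depend on evictions. Each witness has a node, a weight $w$, and a multiplicity.
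\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Witness} & \textbf{Occurs when} & \textbf{Weight} & \textbf{Mult.}\\\hline
A$(J,y)$ & $y$ is announced at $J$ with successful sketches & $22z_y$ & $1$\\
B$(V)$ & $V$ is bad & $8v_+|V|$ & $L^2$\\
C$(V,y)$ & $V$ is bad, $y$ has an appointment in $V^*$, $z_y(V^*)\ge v_-|V|/4$ & $70Pz_y$ & $L^2$\\\hline
\end{tabular}
\end{center}
The \emph{history} of an entry consists of the node at which it was announced and its completed windows. A node lies in the history of at most $L^2$ entries.

\begin{lemma}\label{lem:witness}
Suppose that all blocks are good. An entry that passes a checkpoint with score $s$ has an occurring witness of weight at least $s$ whose node lies in its history. A witness A$(J,y)$ serves only the entry announced at $J$. For a witness C$(V,y)$, the item $y$ lies in the entry's bucket and $s\le16v_+|V|+5z_y$.
\end{lemma}
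\begin{proof}
We first prove a claim. Suppose that the entry passes a checkpoint with score $s_0$ and span $I_0$, that an item $y$ of its bucket has an appointment in $I_0$, and that $s_0\le40Pz_y(I_0)$. If the later windows are good, then at every later checkpoint that it passes,
\begin{equation}\label{eq:grow}
s\le2(s_0+z_y(I)).
\end{equation}
Indeed, if \eqref{eq:grow} holds at a passed checkpoint, then $v_-|I|\le s\le(80P+2)z_y(I)$. So \eqref{eq:step} applies to the next window. Summing over the windows, at the next passed checkpoint we get $s\le s_0+1.1z_y(I)+0.1v_-|I|$. As $v_-|I|\le s$, this gives \eqref{eq:grow}.

If the whole history is good, Lemma~\ref{lem:ann}(a) and \eqref{eq:grow} give $s\le22z_y$ for the announced item $y$.

Otherwise let $V$ be the last bad node in the history. Since $|V|<\Delta$, the span just after $V$ has length at most $4|V|$. The score at that time is thus at most $4v_+|V|$. Call a later window $W$ \emph{productive} if some item of its cell occurs at least $v_-|W|/4$ times in $W$. An unproductive window adds at most $v_-|W|/2$ to the score. So until a productive window ends we have $v_-|I|\le s\le4v_+|V|+v_-|I|/2$. This gives $s\le8v_+|V|$ and $|I|\le8P|V|$. If there is no productive window, B$(V)$ is a witness.

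If there is one, let $W$ be the first and let $y$ be the most frequent item of its cell. Both $W$ and the preceding span lie in $V^*$, and $z_y(W)\ge v_-|V|/4$. So C$(V,y)$ occurs. The score after $W$ is $s_0\le8v_+|V|+1.5z_y(W)\le40Pz_y(W)$. Now \eqref{eq:grow} gives $s\le16v_+|V|+5z_y\le70Pz_y$.
\end{proof}

From now on we write $E_J=E_{x,J}$.

\begin{lemma}\label{lem:weight}
With probability $1-\eta L^{O(1)}$, no witness C$(V,x)$ occurs. For all other witnesses $\omega$ there are numbers $p_\omega$ with
\[\sum_\omega\mathrm{mult}(\omega)\,p_\omega w_\omega=O(\lambda\|z\|_2^2/T)\]
such that $\Pr[\omega\text{ occurs}\mid E_J]\le p_\omega$ for every $J$, unless $\omega$ has the form A$(J,y)$.
\end{lemma}
\begin{proof}
For type A, take $p_\omega$ from Lemma~\ref{lem:ann}(c). By \eqref{eq:carleson}, the sum over nodes for a fixed $y$ is $O(\lambda/T)(z_y+Lz_y^\cro)$. By \eqref{eq:nice}, type A contributes $O(\lambda\|z\|_2^2/T)$.

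For B$(V)$, take $p_V=\eta+\one[V^*\text{ is crowded}]$, using Lemma~\ref{lem:good}. If $V^*$ is crowded, then $|V|\le F(V^*)\le\sum_yz_yz_y(V^*)$. So \eqref{eq:nice} gives $\sum_Vp_V|V|\le\eta LM+O(PL)\eta T^2$, and type B contributes $\eta L^{O(1)}T$.

For C$(V,y)$ with $y\ne x$, condition on each possible appointment of $y$ in $V^*$ and apply Lemma~\ref{lem:good}. We may take
\[p_\omega=\one[z_y(V^*)\ge v_-|V|/4]\,\frac{|V^*|}\Delta\,p_V\le\frac{132P\,z_y(V^*)}{v_-\Delta}\,p_V .\]
The sum over $V$ is at most $L^{O(1)}(\eta z_y+z_y^\cro)/T$. By \eqref{eq:nice}, type C contributes $\eta L^{O(1)}T$. Without the conditioning on $E_J$, the same bound holds for $y=x$, which proves the first claim.
\end{proof}

\begin{lemma}\label{lem:survive}
Except with probability $O(1/L+\|z\|_2^2/(T^2L\log L))$, all of the following hold.
\begin{enumerate}
\item[(i)] All nodes of length at least $\Delta/128$ are good, and no witness C$(V,x)$ occurs.
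\item[(ii)] The item $x$ is announced at $J$ if and only if $E_J$ occurs.
\item[(iii)] Each entry announced for $x$ is alive at time $M$, and satisfies $z_x(I^\circ)/2\le s\le2z_x(I^\circ)$ at every checkpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(P)$ nodes $V$ as in (i), and their sets $V^*$ are too long to be crowded. So (i) follows from Lemmas~\ref{lem:good} and~\ref{lem:weight}. At most $PL$ nodes contain an appointment of $x$, and their sketches all succeed with probability $1-\eta PL$. Since $\sum_J\varepsilon_x(J)=O(\lambda/L^2)$, part (ii) follows from Lemma~\ref{lem:ann}(b).

\emph{Exceptional nodes.} Call an interval $I$ \emph{slow} if $z_x(I)\le10v_-|I|$, and \emph{fast} if $z_x(I)\ge v_+|I|/2$. By Fact~\ref{fact:cover}, the slow intervals contain at most $20v_-M$ occurrences of $x$, and the fast intervals cover at most $4z_x/v_+$ times. Call $J$ \emph{exceptional} if it lies in a slow, fast, or crowded interval. By \eqref{eq:carleson}, the exceptional nodes have total credit at most
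\[20v_-M+4vz_x/v_++z_x^\cro=O(T/L^3).\]
So $E_J$ occurs for an exceptional $J$ with probability $O(\lambda/L^3)$.

\emph{Accuracy.} Let $J$ be any other node, and condition on $E_J$. Then $z_x(J)>\theta_J/2$. By \eqref{eq:noise}, the initial score is $(1\pm0.1)z_x(J)$ except with probability $O(L^{-4})$. The entry has a fixed sequence of at most $2L+P$ possible windows $W$. Each $W^*$ contains $J$ and so is not crowded. Hence these windows are all good except with probability $\eta(2L+P)$. Since $\sum_J\Pr[E_J]\le2\lambda L$, all these failures together have probability $O(1/L)$.

In their absence, the life $I^\circ$ is never slow or fast, so \eqref{eq:step} applies to each window with $y=x$. By induction,
\[|s-z_x(I^\circ)|\le0.1z_x(I^\circ)+0.1v_-|I^\circ|\le0.11z_x(I^\circ).\]
As $|I^\circ|\le|I|\le3|I^\circ|$, the entry passes every checkpoint that it reaches.

\emph{Eviction.} Suppose that (i) holds and that this accurate entry is evicted from pool $\nu$ at time $t$ with score $s$. At its last checkpoint, $z_x(I^\circ)\le s/0.89\le7\nu|I^\circ|$. An entry of this pool with score $s'$ has a span of length at most $s'/\nu$, and its window is no longer than its span. So its span lies in $(t-2s'/\nu,t]$.

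The pool contains $N$ other entries with scores $s'\ge s$. Each has a witness $\omega$ with $w_\omega\ge s'$, and $I^\circ$ lies within distance $2w_\omega/\nu$ of the right endpoint of the node of $\omega$. Let $H_{\omega,\nu}$ be the union of all intervals $I$ that lie within that distance of that endpoint and satisfy $z_x(I)\le7\nu|I|$. This set is not random, and we have shown that $J\subseteq H_{\omega,\nu}$. By Fact~\ref{fact:cover} and \eqref{eq:carleson},
\[\sum_{J'\subseteq H_{\omega,\nu}}\kappa_x(J')\le z_x(H_{\omega,\nu})\le14\nu|H_{\omega,\nu}|=O(w_\omega).\]

Thus eviction requires that the occurring witnesses with $J\subseteq H_{\omega,\nu}$ have total multiplicity at least $N$. None of those used has the form C$(V,x)$ or A$(J,y)$. By Markov's inequality, \eqref{eq:ideal}, and Lemma~\ref{lem:weight}, the probability of any such eviction is at most
\[\sum_\nu\sum_J\frac{\lambda\kappa_x(J)}T\cdot\frac1N\sum_{\omega:\,J\subseteq H_{\omega,\nu}}\mathrm{mult}(\omega)\,p_\omega
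=O\Big(\frac{\lambda^2\|z\|_2^2\log L}{NT^2}\Big)=O\Big(\frac{\|z\|_2^2}{T^2L\log L}\Big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $X$ be the number of events $E_J$ that occur. At most one occurs per block, and different blocks are independent. By \eqref{eq:tele} and \eqref{eq:ideal}, each block has probability at most $\lambda\theta/T$, and these probabilities sum to $\lambda z_x/T\pm O(\lambda/L^2)$. Fact~\ref{fact:lecam} gives $\Pr[X\ge\lambda]=a(z_x/T)\pm O(1/L)$.

Assume the conclusions of Lemma~\ref{lem:survive}. We claim that exactly $X$ entries with bucket $g(x)$ are alive at time $M$. Such an entry has $|I|\ge M/2$, so its score is at least $v_-M/2$. Every bad node has $16v_+|V|\le v_+\Delta/16=v_-M/16$. So its witness is not of type B, and names an item $y$ of its bucket with $z_y\ge v_-M/44$. By (G2) for a block, only $x$ is that frequent in this bucket. Type C is excluded by (i), so the entry was announced for $x$. With (ii) and (iii), this proves the claim.

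In particular, $x$ is output only if $X\ge\lambda$. If $z_x<T/2$ we are done, since then $a(z_x/T)\le e^{-\Omega(\lambda)}\le1/L$. So let $z_x\ge T/2$. It remains to show that the algorithm identifies $x$ in time.

All other items have frequency at most $T/10^4$. So by Lemma~\ref{lem:witness}, any entry that passes a checkpoint with score at least $T/100$ was announced for $x$. Except with probability $e^{-\Omega(\lambda)}$, some $E_J$ occurs by the time $x$ has appeared $T/20+\theta$ times. Each window contains at most $\theta$ occurrences of $x$. By (iii), the final BPTree therefore starts by the time $x$ has appeared $7T/100+2\theta$ times.

The entry that started it has $z_x(I^\circ)\le2T/100+\theta$ at that moment. At the query it has $3T/100\le z_x(I^\circ)\le12T/100+\theta$. So the BPTree sees at least $T/100-\theta$ occurrences of $x$. By (G2) for a block, $x$ is $0.9$-heavy in its input, and is returned with probability $1-\eta$. At that time $x$ has appeared fewer than $T/4$ times, so the exact count exceeds $T/8$. Hence $x$ is output whenever $X\ge\lambda$, apart from events of probability $O(1/L)$.
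\end{proof}

\section{Lower Bound for $\ell_2$ Sampling}\label{sec:lower}
We now prove Theorem~\ref{thm:lower}, with notation independent of Section~\ref{sec:upper}. Fix a $\delta$-sampler that uses $S$ bits. By increasing $\delta$ if necessary, we may assume $\delta\ge1/\log n$. Information is measured in nats, and $\psi(u)=\min\{u^2,|u|\}$.

\subsection{Linearizing a Likelihood Ratio}
\begin{lemma}\label{lem:lin}
Let $u_1,\dots,u_k\ge-1$ be martingale differences. Put $\Psi=\sum_j\E\psi(u_j)$, $\ell=\sum_ju_j$, and $r=\prod_j(1+u_j)$. Then
\begin{enumerate}
\item[(a)] $\ell=\ell'+\ell''$, where $\E\ell'^2\le\Psi$ and $\E|\ell''|\le2\Psi$;
\item[(b)] $\E|r-1-\ell|=O(\Psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_j'$ be $u_j\one[u_j\le1]$ minus its conditional mean given the past, and let $u_j''=u_j-u_j'$. Then $\sum_j\E u_j'^2\le\Psi$ and $\sum_j\E|u_j''|\le2\Psi$. This gives (a).

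Let $r_j=\prod_{i\le j}(1+u_i)$, which is a nonnegative martingale. Let $\mathcal{B}$ be the event that some $r_j$ exceeds $2$. Let $\tau$ be the first such $j$, or $k$ if there is none. Put
\[Y_1=\max_{j\le\tau}\Big|\sum_{i\le j}r_{i-1}u_i'\Big|,\qquad Y_2=\sum_{i\le\tau}r_{i-1}|u_i''|,\qquad Y=Y_1+Y_2 .\]
Then $|r_j-1|\le Y$ for $j\le\tau$. Doob's inequality gives $\E Y_1^2\le16\Psi$, and also $\E Y_2\le4\Psi$. Since $\psi(Y)\le4Y_1^2+2Y_2$, we get $\E\psi(Y)=O(\Psi)$. On $\mathcal{B}$ we have $Y>1$ and $r_\tau\le2Y$. So $\Pr[\mathcal{B}]$ and $\E[r_\tau\one_{\mathcal{B}}]$ are both $O(\Psi)$. Now write
\[r-1-\ell=\sum_{j\le\tau}(r_{j-1}-1)u_j'+\Big(\sum_{j\le\tau}(r_{j-1}-1)u_j''-\sum_{j>\tau}u_j''\Big)+(r_k-r_\tau)-\sum_{j>\tau}u_j' .\]
In the first term, $|r_{j-1}-1|\le\min\{1,Y\}$. By Fact~\ref{fact:davis} and Cauchy--Schwarz, its $L^1$ norm is $O(\sqrt{\E\psi(Y)}\sqrt\Psi)$. The second term has $L^1$ norm at most $2\Psi$. The last two terms vanish outside $\mathcal{B}$, and have $L^1$ norms at most $2\E[r_\tau\one_{\mathcal{B}}]$ and $\sqrt{\Pr[\mathcal{B}]\Psi}$.
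\end{proof}

\subsection{Information at Each Time Scale}
Let $m=\Theta(n^{1/8})$ be a power of two. The \emph{background stream} has $3m$ rounds. In each round, each item is inserted independently with probability $1/m$. Let $X_B$ be the input during a set $B$ of rounds, and let $f_x(B)$ be the count of $x$ in it. Let $M_t$ consist of the memory after round $t$ together with the random oracle, and write $M=M_{3m}$. The algorithm may behave arbitrarily in the exponentially unlikely event that the stream is too long. Expectations refer to the background stream unless marked otherwise.

Take an offset $o\in\{0,\dots,m-1\}$. For a power of two $k$ with $4\le k\le m$, put $s=m/k$ and $t_j=o+js$. Split $(o,o+m]$ into the segments $B_j=(t_{j-1},t_j]$ for $j\in[k]$, and define
\[I_k=\frac1k\sum_{j=1}^kI\big(M_{t_{j+1}};X_{B_j}\mid M_{t_{j-1}}\big).\]
The next lemma is a form of the direct sum in~\cite{BZ25}.

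\begin{lemma}\label{lem:scales}
For some offset, $\sum_kI_k\le3S$.
\end{lemma}
\begin{proof}
For $2s\le t$, the Markov property gives
\[I(M_t;X_{(t-2s,t-s]}\mid M_{t-2s})\le H(M_t\mid M_{t-2s})-H(M_t\mid M_{t-s}).\]
For fixed $t$, the sum over powers of two $s$ telescopes to at most $S$. For uniform $o$ and $j$, the time $t_{j+1}$ lies in $[3m]$ and takes each value with probability at most $1/m$. So the average of $\sum_kI_k$ over $o$ is at most $3S$.
\end{proof}

Fix this offset, and put
\[b_x=\E\big[f_x((o,o+m])-1\mid M\big].\]
Note that $b_x$ does not depend on $k$. Given $k$ and a parity $e\in\{\text{odd},\text{even}\}$, we \emph{plant} $x$ as follows. In every segment $B_j$ with $j$ of parity $e$, we choose a uniform round and force $x$ to be inserted in it. Let $\E_{x,e}$ denote expectation under this distribution.

\begin{lemma}\label{lem:response}
Fix $k$, and let $w_x=w_x(M)\in[0,1]$ for $x\in[n]$.
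\begin{enumerate}
\item[(a)] $b_x=b_x'+b_x''$ for functions $b_x',b_x''$ of $M$ with $\sum_x\E b_x'^2\le6I_k$ and $\sum_x\E|b_x''|\le6kI_k$.
\item[(b)] $\sum_e\sum_x(\E_{x,e}w_x-\E w_x)=k\sum_x\E[w_xb_x]\pm O(k^2I_k)$.
\item[(c)] For each $e$, $\frac1n\sum_x|\E_{x,e}w_x-\E w_x|=O\big(\sqrt{k^2I_k/n}+k^2I_k/n\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_{x,j}=\E[kf_x(B_j)-1\mid M_{t_{j-1}},M_{t_{j+1}}]$. For $j$ of a fixed parity, these are martingale differences along the Markov chain of states at the times $t_{j\pm1}$. Planting multiplies the probability of the input in $B_j$ by $kf_x(B_j)$. It therefore multiplies the transition probability from $M_{t_{j-1}}$ to $M_{t_{j+1}}$ by $1+u_{x,j}$. Given these two states, $X_{B_j}$ is independent of $M$. Hence
\begin{equation}\label{eq:ratio}
\E_{x,e}w_x=\E\Big[w_x\prod_{j\text{ of parity }e}(1+u_{x,j})\Big],\qquad kb_x=\E\Big[\sum_{j=1}^ku_{x,j}\ \Big|\ M\Big].
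\end{equation}

The count $f_x(B_j)$ is binomial with mean $1/k$, so $\ln\E e^{\alpha f_x(B_j)}\le(e^\alpha-1)/k$ for all real $\alpha$. By the variational formula for relative entropy, any distribution with mean $(1+u)/k$ has divergence from it at least
\[\frac{(1+u)\ln(1+u)-u}k\ge\frac{\psi(u)}{3k}.\]
Thus $I(M_{t_{j+1}};f_x(B_j)\mid M_{t_{j-1}})\ge\E\psi(u_{x,j})/(3k)$. The counts of different items are independent of each other and of $M_{t_{j-1}}$. So the sum of the left side over $x$ is at most $I(M_{t_{j+1}};X_{B_j}\mid M_{t_{j-1}})$. It follows that
\[\sum_x\sum_{j=1}^k\E\psi(u_{x,j})\le3k^2I_k .\]
Now apply Lemma~\ref{lem:lin} to each item and each parity, and use \eqref{eq:ratio}. Part (a) of that lemma gives (a) after conditioning on $M$, and its part (b) gives (b). Together they give $\E|r-1|\le\sqrt\Psi+O(\Psi)$, which implies (c) by Cauchy--Schwarz.
\end{proof}

\subsection{What a Sampler Must Remember}
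We choose a large constant $C$, and then a small constant $c_0$. We take $\delta_0=1/(2C)$. Call a power of two $k\in[C,m]$ \emph{cheap} if $I_k\le c_0/\delta$. Put
\[h_k=\lfloor k/(C\delta)\rfloor,\qquad d_k=\lfloor n/h_k^2\rfloor,\qquad N_k=n/d_k=(1+o(1))h_k^2 .\]
Then $2k\le h_k\le n^{1/8+o(1)}$.

\begin{lemma}\label{lem:test}
For every cheap $k$ there are functions $w_x(M)\in[0,1]$ with $\sum_xw_x\le N_k$ and $\sum_x\E[w_xb_x]\ge c_1h_k$. Here $c_1>0$ is an absolute constant.
\end{lemma}
\begin{proof}
Drop the subscripts from $h_k,d_k,N_k$. After round $3m$, choose a uniform set $Q$ of $d$ items and append $h$ copies of each. Let $w_x(M)$ be the probability that the sampler outputs $x$, given $M$ and $x\in Q$. Then
\[\sum_xw_x(M)=N\Pr[\text{output}\in Q\mid M]\le N .\]

Let $F^*$ be the mean of the final second moment, and put $p=dh^2/F^*$. Each background count has mean $3$ and second moment at most $12$, so $1/14\le p\le1$. By Chebyshev's inequality, except with probability $n^{-\Omega(1)}$ the final second moment is $(1\pm n^{-\Omega(1)})F^*$, and the items of $Q$ contribute at most $dh^2(1+O(1/h))$ to it. The statement about the second moment remains true if we condition on $x\in Q$ and plant $x$, since this changes it by $n^{1/4+o(1)}$ except with probability $n^{-\Omega(1)}$.

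Let $\sigma\ge1/2-o(1)$ be the probability of not failing when nothing is planted. Apply Definition~\ref{def:sampler} to the items outside $Q$. On any stream, given no failure, the output lies in $Q$ with probability at most $\sum_{y\in Q}\pi_y+\delta+1/n$. Hence
\[\sum_x\E w_x\le N\sigma p\,\big(1+O(\delta+1/h)+n^{-\Omega(1)}\big).\]

Now plant $x$ and condition on $x\in Q$. The final frequency of $x$ is at least $h+k/2$. Apply Lemma~\ref{lem:response}(c) to the probability of not failing given $M$ and $x\in Q$. Since $k$ is cheap, it shows that this probability, averaged over $x$, is still at least $\sigma-n^{-\Omega(1)}$. Definition~\ref{def:sampler} now gives, for either parity,
\[\sum_x\E_{x,e}w_x\ge n\sigma(1-\delta)\frac{(h+k/2)^2}{F^*}\big(1-n^{-\Omega(1)}\big)\ge N\sigma p\,\big(1+k/h-O(\delta)-n^{-\Omega(1)}\big).\]

We have $k/h\ge C\delta$ and $k\ge C$. So for large $C$, the two sums differ by $\Omega(Nk/h)=\Omega(kh)$. By Lemma~\ref{lem:response}(b), $\sum_x\E[w_xb_x]\ge\Omega(h)-O(kI_k)$. Finally, $kI_k\le c_0k/\delta\le2c_0Ch$, and we take $c_0$ small.
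\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are $\Theta(\log n)$ powers of two in $[C,m]$. If at least half of them are not cheap, Lemma~\ref{lem:scales} gives $S=\Omega(\delta^{-1}\log n)$. So suppose that $\Omega(\log n)$ of them are cheap.

Fix a cheap $K$, and split $b_x=b_x'+b_x''$ by Lemma~\ref{lem:response}(a) at scale $K$. Let $\beta_i$ be the expectation of the $i$-th largest of the values $|b_x'|$. Then $\sum_i\beta_i^2\le6I_K$. For every cheap $k\ge K$ and small $c_0$,
\[\sum_x\E|b_x''|\le6KI_K\le12c_0Ch_k\le c_1h_k/2 .\]
Lemma~\ref{lem:test} therefore gives $\sum_{i\le\lceil N_k\rceil}\beta_i\ge c_1h_k/2=\Omega(\sqrt{N_k})$.

We finish with the argument behind Hardy's inequality. By Cauchy--Schwarz with weights $i^{-1/2}$, every cheap $k\ge K$ satisfies
\[\Omega(1)\le N_k^{-1/2}\sum_{i\le\lceil N_k\rceil}\sqrt i\,\beta_i^2 .\]
The $N_k$ grow geometrically, so $\sum_{k:\lceil N_k\rceil\ge i}N_k^{-1/2}=O(i^{-1/2})$. Summing the last display over $k$ gives
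\[\#\{\text{cheap }k\ge K\}=O\Big(\sum_i\beta_i^2\Big)=O(I_K).\]
Summing over all cheap $K$ yields $\sum_KI_K=\Omega(\log^2n)$. By Lemma~\ref{lem:scales}, $S=\Omega(\log^2n)$.
\end{proof}

\end{document}
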